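\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\LS}{\mathit{LS}}
\newcommand{\tp}{\mathit{top}}
\newcommand{\tref}{t_{\mathit{ref}}}
\newcommand{\con}{\mathord{\downarrow}=}
\newcommand{\Abs}{\textbf{Abstract}}
\newcommand{\Nar}{\textbf{Narrow}}
\newcommand{\Stp}{\textbf{Stop}}
\newcommand{\SUC}{\mathit{SUCCESS}}
\newcommand{\TER}{\mathit{TERMIN}}

\title{Termination of rewriting strategies:\\ a short proof of the generic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gnaedig and Kirchner reduce ground termination under innermost, outermost and
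local strategies to the construction of finite proof trees by abstraction and
narrowing. We give a short proof of their soundness theorem. A minimal
non-terminating term determines an assignment of the variables, and this single
assignment is carried down the tree, along a branch that can never be closed.
The argument gives the theorem unchanged for the innermost strategy, and for the
local strategies whose results are irreducible. In the remaining cases the
statement, as printed in 2005, is false. We prove it there under explicit side
conditions, and show by examples that none of the three conditions in our
statement can be omitted.
\end{abstract}

\section{Introducing the problem}

A rule-based program is run on ground terms under a fixed strategy, and it may
terminate although unrestricted rewriting does not. Dependency pairs
\cite{AG00} can take the innermost strategy into account. Local strategies can
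be studied through context-sensitive rewriting \cite{Luc01}, and outermost
termination through transformations of the rewrite system
\cite{RZ09,Thi09,EH10}.

Gnaedig and Kirchner \cite{GK05}, unifying their work with Fissore
\cite{FGK01,FGK02a,FGK02b}, treat the three kinds of strategies by one method.
For each defined symbol $g$ they develop a proof tree from $g(x_1,\dots,x_m)$.
Subterms that terminate by induction are abstracted into variables standing for
their normal forms, and the other rewrite steps are represented by narrowing.
Their main result, Theorem~5.4.1 of \cite{GK05}, says that all ground terms
terminate if all the trees can be closed. Its proof relates the sets of ground
terms represented by successive nodes. It uses two propositions on
substitutions, a lifting lemma in the style of \cite{Hul80,MH94}, and four
further lemmas, on emptiness, abstraction, narrowing and stopping.

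The proof given here needs two lemmas of a few lines each. The saving has three
sources.
\begin{itemize}
\item We follow one non-terminating instance. Nodes that represent no term are
never visited, irreducible instances never arise, and the satisfiability of
constraints needs no separate argument.
\item An assignment $\theta$ that solves an equation satisfies
$\theta\sigma=\theta$ for its most general unifier $\sigma$. So the same
$\theta$ serves before and after a narrowing step. No new substitution is
constructed, and the earlier constraints need not be checked again.
\item The innermost and outermost strategies are treated together.
\end{itemize}

The printed statement cannot be proved in its entirety, because part of it is
false. The outermost rules accept non-terminating systems, for two independent
reasons (Examples~\ref{ex:one} and~\ref{ex:two}). The rules for local strategies
take for granted that the result of an evaluation is irreducible, and they can
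be unsound when it is not (Example~\ref{ex:three}). Theorem~\ref{th:main} is the
original statement with one condition for each of these three defects. We have
not seen these defects reported. All our comparisons are with \cite{GK05}: we
have not examined the text of the journal version \cite{GK09}, nor the
implementation CARIBOO, and we know of no other proof of the generic theorem.

The ingredients of our argument are classical. Minimal non-terminating terms
underlie the dependency pair method \cite{AG00}. Passing a counterexample
through inference rules is a standard way to justify inductive proof systems
\cite{WB95}, and a similar idea lies behind termination analysis by symbolic
evaluation \cite{PS97}. Reading a unifier as a system of equations is usual in
unification theory \cite{JK91}, and \cite{GK05} already writes its constraints
in this way. The reordering of steps in Lemma~\ref{lem:abs} is of the kind used
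to compare innermost strategies \cite{Rao00}.

The idea can be seen on Toyama's system, which is also the first example
treated in \cite{GK05}:
\[
f(0,1,x)\to f(x,x,x),\qquad g(x,y)\to x,\qquad g(x,y)\to y .
\]
Suppose that some ground term has an infinite innermost derivation, and take a
smallest one. Its arguments terminate, so some term $f(v_1,v_2,v_3)$ or
$g(v_1,v_2)$ with irreducible arguments has an infinite derivation too. The first
step of that derivation gives $f(v_3,v_3,v_3)$, $v_1$ or $v_2$. These terms are
irreducible, a contradiction. We have followed the counterexample through one
abstraction and one narrowing step to a leaf, and the general proof does the
same in an arbitrary tree.

Sections~\ref{sec:back} and~\ref{sec:constr} fix the notation.
Section~\ref{sec:proc} recalls the procedure and states the theorem.
Sections~\ref{sec:inn}, \ref{sec:out} and~\ref{sec:loc} discuss its hypotheses
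for each strategy. The proof is in the appendix.

\section{The background}\label{sec:back}

Terms are built on a finite signature $\F$. We write $t|_p$ for the subterm of
$t$ at position $p$, $t[u]_p$ for the replacement of this subterm by $u$, and
$\tp(t)$ for the top symbol. Two positions are \emph{parallel} if neither is
above the other. As usual, in each rule $l\to r$ of the rewrite system $\R$, the
term $l$ is not a variable and contains the variables of $r$. A \emph{redex} is
an instance of a left-hand side. The top symbols of left-hand sides are
\emph{defined}, and the other symbols are \emph{constructors}. We suppose that
$\F$ contains a constructor constant.

A strict ordering $\succ$ on ground terms is \emph{$\F$-stable} if $s\succ s'$
implies $f(\dots s\dots)\succ f(\dots s'\dots)$. It has the \emph{subterm
property} if $f(\dots s\dots)\succ s$. Like \cite{GK05}, we use the standard
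fact that on a finite signature an ordering with both properties is noetherian
\cite{Kru60,Der82}.

\begin{definition}[innermost and outermost strategies]
For $S$ the innermost (resp.\ outermost) strategy, the positions
\emph{$S$-better} than $p$ are those strictly below (resp.\ strictly above) $p$.
An \emph{$S$-step} is a rewrite step with no redex at an $S$-better position. A
ground term \emph{diverges} if it has an infinite $S$-derivation. We write
$s\Downarrow v$ if $s\to_S^* v$ and $v$ is irreducible.
\end{definition}

For both strategies, an $S$-step of $s$ at or below $p$ induces an $S$-step of
$s|_p$.

\begin{definition}[local strategies]
A local strategy gives each symbol $f$ a list $\LS(f)$ of integers between $0$
and the arity of $f$. For a ground term $s$ and a list $L$, a \emph{run} from
$s^L$ proceeds as follows.
\begin{itemize}
\item If $L=[\,]$, it returns $s$.
\item If $L=i\cdot L'$ with $i>0$, it performs a run of $s|_i$. If that run
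returns $v$, it continues from $(s[v]_i)^{L'}$.
\item If $L=0\cdot L'$ and $s$ is a redex, it rewrites $s$ at the top into some
$s'$ and continues with a run of $s'$. If $s$ is not a redex, it continues from
$s^{L'}$.
\end{itemize}
A run \emph{of} $s$ is a run from $s^{\LS(\tp(s))}$. The pairs from which runs of
ground terms start or continue are called \emph{stages}. A term or a stage
\emph{diverges} if one of its runs makes infinitely many rewrite steps. A term is
\emph{irreducible} if its run makes none, and so returns the term itself. We
write $s\Downarrow v$ if some run of $s$ returns $v$. No position is $S$-better
than another.
\end{definition}

For every strategy, a term \emph{terminates} if it does not diverge, and $v$ is a
\emph{value} if $s\Downarrow v$ for some $s$. Values play the role of the
normal forms of \cite{GK05}, and the two notions agree whenever values are
irreducible. The definition of runs gives directly:
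\begin{itemize}
\item[(S)] If $s^L$ is a stage and $\LS(\tp(s))=K\cdot L$, then the arguments of
$s$ named in $K$ are values. If $K$ ends with $0$, then $s$ is not a redex.
\end{itemize}
For a local strategy, call a position \emph{active} if the path to it enters,
below each symbol $f$, an argument named in $\LS(f)$. For the other two
strategies all positions are active. In all cases:
\begin{itemize}
\item[(V)] The subterm of a value at an active position is a value.
\end{itemize}
For a local strategy this follows from (S), since $v^{[\,]}$ is a stage for every
value $v$.

\section{Abstraction, narrowing, and their constraints}\label{sec:constr}

The notions in this section are those of \cite[Sections 4, 7.2 and 8.1]{GK05}.

\subsection{Abstraction}

There are \emph{ordinary} variables $x,y,\dots$ and \emph{abstraction} variables
$X,Y,\dots$. An \emph{instantiation} $\theta$ maps every variable to a ground
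term, and every abstraction variable to a value. It satisfies the formula
$u\con X$ if $\theta u\Downarrow\theta X$. A variable is \emph{fresh} if it has
not occurred earlier on the branch under consideration. Changing $\theta$ on
fresh variables therefore affects no earlier term or formula.

\subsection{Narrowing}

Most general unifiers are idempotent. A unifier $\sigma$ of a term $u$ with a
left-hand side is also read as a formula, which $\theta$ satisfies if
$\theta x=\theta\sigma x$ for all variables $x$ of $u$. Its negation is written
$\overline\sigma$.

\begin{definition}[$S$-narrowing]\label{def:nar}
Let $p$ be a non-variable position of $t$, let $l\to r$ be a rule with fresh
variables, and let $\sigma_0$ be a most general unifier of $t|_p$ and $l$. Then
\[
t\leadsto_\sigma\sigma_0(t[r]_p),\qquad\text{with}\quad
\sigma=\sigma_0\wedge\bigwedge\nolimits_\tau\overline\tau .
\]
Here $\tau$ ranges over the most general unifiers of $\sigma_0(t|_q)$ with fresh
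copies of left-hand sides, for the positions $q$ of $t$ that are $S$-better than
$p$.

The unifier $\sigma_0$ may include a renaming of variables into fresh ones. Such
a fresh variable may be taken to be an abstraction variable if it occurs at an
active position of $\sigma_0X$, for some abstraction variable $X$ of $t$.
\end{definition}

\subsection{Reduction renaming}

This notion is used for the outermost strategy only. An occurrence of an ordinary
variable in $t$ is \emph{exposed} if it is not below a redex of $t$. The term
$t^\rho$ is obtained by replacing the exposed occurrences with distinct fresh
ordinary variables. An instantiation $\theta$ satisfies the \emph{reduction
formula} $R(t)$ if
\begin{itemize}
\item $\theta t$ rewrites to $\theta t^\rho$ by outermost steps, none of them at
a non-variable position of $t$, and
\item $\theta t^\rho$ has an outermost redex at such a position, or is
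irreducible.
\end{itemize}
We follow here the chain displayed in \cite[Section 7.2]{GK05}, which is also the
reading used in the proof given there.

\section{The termination proof procedure}\label{sec:proc}

\subsection{The proof steps}

A state $(t,A,C)$ consists of a term $t$, a conjunction $A$ of the formulas
above, and a set $C$ of ordering constraints. The tree of a defined symbol $g$
starts from $\tref=g(x_1,\dots,x_m)$, with $A$ and $C$ empty. A rule applied to
$(t,A,C)$ may \emph{assume} a term $u$ in one of two ways. Either $\TER(u)$
holds, meaning that $\theta u$ terminates for every solution $\theta$ of $A$, or
the rule adds $\tref>u$ to $C$.

For the innermost and outermost strategies, the rules are the following.
\begin{itemize}
\item \Abs{} chooses pairwise parallel positions $p_1,\dots,p_k$ below the top.
It assumes each $t|_{p_j}$, replaces it by a fresh $X_j$, and adds
$t|_{p_j}\con X_j$ to $A$. In the outermost case, the term obtained by putting
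fresh variables at the $p_j$ must not be narrowable strictly above any $p_j$.
\item \Nar{} creates a child $(u,\,A\wedge R(t)\wedge\sigma,\,C)$ for every step
$t^\rho\leadsto_\sigma u$. In the innermost case $t$ has no ordinary variable
(see Section~\ref{sec:inn}), $t^\rho$ is $t$, and $R(t)$ is omitted.
\item \Stp{} closes the branch, either because $A$ is unsatisfiable or by
assuming $t$.
\end{itemize}

For a local strategy the term carries a list, initially $\LS(g)$. Three moves are
marked $(\dagger)$ for later reference.
\begin{itemize}
\item \Abs{} consumes the leading nonzero indices of the list, and we count one
move for each index. From $t^{i\cdot L}$ it goes to $(t[X]_i)^L$ with $X$ fresh,
assuming $t|_i$ and adding $t|_i\con X$ to $A$. It may go to $t^L$ instead if
$\theta t|_i$ is irreducible for all solutions $\theta$ of $A$, or
$(\dagger)$ if $t|_i$ is an abstraction variable.
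\item \Nar{} applies to $t^{0\cdot L}$. Every step $t\leadsto_\sigma u$ at the
top gives a child $u^{\LS(\tp(u))}$, with $\sigma$ added to $A$. There is also a
\emph{complementary} child $t^L$, with the negations of these $\sigma$ added to
$A$. If $u$ is a variable, it gets a mark $\sharp$ to which only \Stp{} applies,
and we read $\sharp$ as the entire list of the instance of $u$.
$(\dagger)$ An abstraction variable gets the list $[\,]$ instead.
\item \Stp{} closes a state whose list is empty. It can also close a child of
\Nar{} by assuming its term. $(\dagger)$ This includes a complementary child
with a nonempty list.
\end{itemize}

\subsection{Successful proof trees}

In \cite{GK05} the three rules are tried cyclically, with various tests on $A$.
These only restrict when a rule is applied, or discard children whose formula $A$
is unsatisfiable. We allow any tree built by the rules above, and such children
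may be discarded.

An ordering $\succ$ \emph{satisfies} a constraint $\tref>u$, created at a state
$(t,A,C)$, if $\theta\tref\succ\theta u$ for all solutions $\theta$ of $A$. This
holds in particular if the inequality is true for all instantiations. We write
$\SUC(g,\succ)$ if the tree of $g$ is finite, each of its leaves is closed or has
an unsatisfiable formula $A$, and $\succ$ satisfies all its ordering constraints.

Call $u$ \emph{justified} at $(t,A,C)$ if $\theta u$ terminates for every
solution $\theta$ of $A$ such that all ground terms smaller than $\theta\tref$
terminate. In a successful tree, every assumed term is clearly justified.

\subsection{The termination theorem}

We use two conditions for the outermost strategy and one for local strategies.
\begin{itemize}
\item[(O1)] Where \Nar{} is applied to $(t,A,C)$, every variable with an exposed
occurrence in $t$ is justified.
\item[(O2)] Where \Abs{} is applied to $(t,A,C)$, and for every solution $\theta$
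of $A$, no term $s$ with $\theta t\to_S^*s$ has a redex strictly above an
abstraction position.
\item[(L)] Values are irreducible.
\end{itemize}

\begin{theorem}\label{th:main}
Let $S$ be the innermost strategy, the outermost strategy or a local strategy.
Let $\succ$ be an $\F$-stable ordering with the subterm property, such that
$\SUC(g,\succ)$ holds for every defined symbol $g$. Suppose {\rm(O1)} and
{\rm(O2)} if $S$ is outermost, and {\rm(L)} if $S$ is local. Then all ground terms
terminate under $S$.
\end{theorem}

Without (O1), (O2) and (L), this is the statement of Theorem~5.4.1 of
\cite{GK05}.

\section{The innermost case}\label{sec:inn}

Here Theorem~\ref{th:main} is the original theorem, with no added hypothesis. In
particular, the restriction of \Nar{} to terms without ordinary variables belongs
to the original procedure \cite[Section 6.1]{GK05}. The first \Abs{} replaces
$x_1,\dots,x_m$ by abstraction variables. After that, every variable of
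$\sigma_0(t[r]_p)$ occurs in $\sigma_0t$, hence in some $\sigma_0X$, and is taken
to be an abstraction variable as Definition~\ref{def:nar} permits.

\section{The outermost case}\label{sec:out}

\subsection{Checking the conditions}

Condition (O1) holds if \Nar{} assumes the exposed variables, just as \Abs{}
assumes the subterms it removes. Often nothing has to be added. The arguments
$x_i$ of $\tref$ are justified by the subterm property. A variable of $t^\rho$
that replaces a justified variable is justified too, since it denotes a reduct of
a terminating term.

Condition (O2) has a syntactic test, modelled on the functions \textsc{cap} and
\textsc{ren} of \cite{AG00}. Form $\hat t$ from $t$ by putting distinct fresh
variables at the abstraction positions, and at the highest positions parallel to
all of them that carry a variable or a defined symbol. It suffices that no
subterm of $\hat t$ strictly above an abstraction position unifies with a
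left-hand side. Indeed, the other non-variable positions of $\hat t$ carry
constructors. So an instance of $\hat t$, such as $\theta t$, has no redex at a
non-variable position of $\hat t$. Since $\hat t$ is linear, its reducts are
again instances of $\hat t$. When all immediate subterms of $t$ are abstracted,
this test is the original one.

The two outermost examples of \cite[Section 7.4]{GK05} satisfy both conditions.
They do not use \Abs{}, and only arguments of $\tref$ are exposed where \Nar{} is
applied.

\subsection{Examples}

\begin{example}[(O1) cannot be omitted]\label{ex:one}
Consider the system
\[
a\to g(f(a)),\qquad g(x)\to e,\qquad f(g(x))\to k(x),\qquad k(e)\to e .
\]
It has an infinite outermost derivation, in which every term has exactly one
outermost redex:
\[
f(a)\to f(g(f(a)))\to k(f(a))\to k(f(g(f(a))))\to k(k(f(a)))\to\cdots
\]
\Abs{} never applies, because $f(y)$, $g(y)$ and $k(y)$ are narrowable at the
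top. The four trees are
\[
a\leadsto g(f(a)),\qquad g(x_1)\leadsto e,\qquad k(x_1)\leadsto e,\qquad
f(x_1)\leadsto k(x_2)\leadsto e .
\]
The two steps of the last tree use $x_1'=g(x_2)$ and $x_2'=e$, where $x_i'$
renames $x_i$. Each tree is closed by \Stp{} through $\TER$, since $e$ is
irreducible and the only outermost step from $g(f(a))$ gives $e$. No ordering
constraint is created, so the hypothesis of the original theorem holds.

The faulty step is the narrowing of $k(x_2)$. The proof in \cite{GK05} overlooks
derivations that stay forever inside the instance of a variable. Here $x_2$ may
denote the diverging term $f(a)$, although $x_1'$ then denotes the terminating
term $g(f(a))$.
\end{example}

\begin{example}[(O2) cannot be omitted]\label{ex:two}
The system
\[
a\to d,\qquad b\to c,\qquad h(a,c)\to h(a,b)
\]
has the outermost cycle $h(a,c)\to h(a,b)\to h(a,c)$. The trees of $a$ and $b$
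close after one step. In the tree of $h$, \Nar{} gives $h(a,b)$. The term $a$
terminates and $h(y,b)$ does not unify with $h(a,c)$, so \Abs{} may produce
$h(X,b)$. Then \Nar{} gives $h(X,c)$ only. As $X$ cannot denote the reducible
term $a$, all instances of $h(X,c)$ are irreducible, and \Stp{} closes the tree.

The hypothesis of the original theorem holds, and so does (O1). The test made by
\Abs{} misses the redex that a step at a parallel position creates above the
abstracted subterm.
\end{example}

\section{Local strategies on operators}\label{sec:loc}

\subsection{Checking the condition}

Condition (L) is used as a fact in \cite[Section 8.2]{GK05}. It holds in the
familiar case where the list of every defined symbol ends with $0$
(compare \cite{Eke98,Luc01}). Indeed, by (S), a value is then not a redex and its
listed arguments are values, so it is irreducible by induction on its size.

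When (L) fails, the method remains sound without its shortcuts.

\begin{proposition}\label{prop:loc}
For a local strategy, Theorem~\ref{th:main} holds without {\rm(L)} if the trees
use no move marked $(\dagger)$ and the list of no constructor names an argument
twice.
\end{proposition}

The first example of \cite[Section 8.3]{GK05} satisfies (L). The second, where
$\LS(f)=[0,1,2]$, falls under Proposition~\ref{prop:loc}.

\subsection{An example}

\begin{example}[(L) cannot simply be omitted]\label{ex:three}
Consider the system
\[
a\to b,\qquad a\to c,\qquad k(x)\to x,\qquad f(b)\to k(f(a)),
\]
with $\LS(a)=[0]$, $\LS(k)=[1,0]$, $\LS(f)=[0,1]$ and $\LS(b)=\LS(c)=[\,]$. The
term $f(a)$ terminates, with values $f(b)$ and $f(c)$. The value $f(b)$ diverges:
\[
f(b)\to k(f(a))\to k(f(b))\to f(b)\to\cdots
\]
Yet all trees close. The children of $a^{[0]}$ have empty lists. Writing
$\Rightarrow$ for \Abs{}, and omitting complementary children with empty lists,
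the other branches are
\begin{align*}
k(x_1)^{[1,0]}&\Rightarrow k(X)^{[0]}\leadsto X^{[\,]},\\
f(x_1)^{[0,1]}&\leadsto k(f(a))^{[1,0]}\Rightarrow k(X)^{[0]}\leadsto X^{[\,]},
\end{align*}
and the complementary branch $f(x_1)^{[1]}\Rightarrow f(X)^{[\,]}$. They use only
$k(x_1)>x_1$, $\TER(f(a))$ and $f(x_1)>x_1$. Their formulas are satisfiable even
if abstraction variables are restricted to irreducible terms: take $X=f(c)$ on
the second branch and $X=c$ on the others.
\end{example}

This example concerns local strategies as defined in \cite{GK05}. An interpreter
that marks evaluated subterms and never evaluates them again implements a
different relation.

\section{Conclusion}

The soundness of the method of Gnaedig and Kirchner comes down to one invariant:
a minimal counterexample that reaches a state also reaches one of its children.
Checking this invariant also shows what each strategy requires. Innermost
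rewriting requires nothing more. Outermost rewriting requires control of the
exposed variables and of the positions above an abstraction. Local strategies
require that values be treated as irreducible only when they are.

\appendix
\section*{APPENDIX}

\section{Following one rewrite step}

\begin{lemma}[step lemma]\label{lem:step}
Let $\theta$ be an instantiation.
\begin{enumerate}
\item If $\theta u$ is not a redex, then $\theta$ satisfies $\overline\tau$ for
every unifier $\tau$ of $u$ with a left-hand side.
\item Suppose that $\theta t$ rewrites to $s$ at a non-variable position $p$ of
$t$, and has no redex at a position $S$-better than $p$. Then there is a step
$t\leadsto_\sigma u$ at $p$ such that, after a change on fresh variables,
$\theta$ satisfies $\sigma$ and $\theta u=s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\tau u=\tau l$ and $\theta$ satisfies $\tau$, then
$\theta u=\theta\tau u=\theta\tau l$ is a redex.

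(2) Let $l\to r$ be the rule used. Its variables are fresh, so we may suppose
that $\theta l=\theta t|_p$ and $s=\theta(t[r]_p)$. Then $t|_p$ and $l$ have a
most general unifier $\sigma_0$, and $\theta=\delta\sigma_0$ for some $\delta$.
By idempotence,
\[
\theta\sigma_0=\delta\sigma_0\sigma_0=\theta .
\]
If variables are then renamed, we give each new variable the image of the one it
replaces, and the identity $\theta\sigma_0=\theta$ persists. A new abstraction
variable receives an active subterm of some $\theta\sigma_0X=\theta X$, which is
a value by (V).

The identity shows that $\theta$ satisfies $\sigma_0$ and that
$\theta\sigma_0(t[r]_p)=s$. It also shows that
$\theta\sigma_0(t|_q)=\theta t|_q$ is not a redex when $q$ is $S$-better than
$p$. By (1), $\theta$ satisfies the negations in $\sigma$.
\end{proof}

\section{Proof of the termination theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
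We use Lemma~\ref{lem:step} and an abstraction lemma, which is proved just
afterwards.

Suppose that some ground term diverges, and let $s_0$ be a $\succ$-minimal one.
Its arguments terminate, by the subterm property. Its top symbol $g$ is defined.
Otherwise no step would ever take place at the top, and each argument would
contribute finitely many steps. (If a local strategy names an argument twice,
the later runs make no step, by (L).)

In the tree of $g$, call $\theta$ a \emph{witness} for the state $(t,A,C)$ if
\[
\theta\text{ satisfies }A,\qquad \theta\tref=s_0,\qquad \theta t\text{ diverges.}
\]
For a local strategy and a term $t^L$, the last requirement is that
$(\theta t)^L$ be a diverging stage. The root has a witness. Since the tree is
finite, we can choose a deepest state $(t,A,C)$ that has a witness $\theta$. By
the minimality of $s_0$,
\begin{equation}\tag{$*$}
\theta u\text{ terminates for every term $u$ justified at this state.}
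\end{equation}
The tree is successful and $A$ is satisfiable, so some rule is applied to this
state. We show that it cannot be \Stp{}, and that \Abs{} and \Nar{} produce a
child with a witness. This contradicts the choice of the state. We change
$\theta$ on fresh variables only, so $A$ remains satisfied and $\theta\tref$
remains $s_0$. A child with a witness is never discarded, since its formula is
satisfiable.

\medskip\noindent\emph{Innermost and outermost strategies.}

\Stp{}. Since $A$ is satisfiable, $t$ is assumed. This contradicts $(*)$.

\Abs{}. The terms $\theta t|_{p_j}$ terminate by $(*)$. Apply
Lemma~\ref{lem:abs} at $p_1,\dots,p_k$ in turn. In the outermost case its
hypothesis is given by (O2), and is inherited by reducts. We obtain values $v_j$
such that $\theta t|_{p_j}\Downarrow v_j$ and
$(\theta t)[v_1]_{p_1}\cdots[v_k]_{p_k}$ diverges. Setting $\theta X_j=v_j$ gives
a witness for the child.

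\Nar{}. Fix an infinite $S$-derivation from $\theta t$. It has a step at a
non-variable position of $t$. In the innermost case the first step is one, since
all variables of $t$ denote irreducible terms. In the outermost case, until such
a step occurs, nothing is rewritten in the instance of an abstraction variable,
which is irreducible, or below a redex of $t$, which remains a redex. So all
steps take place in the instances of exposed occurrences. These instances
terminate by (O1) and $(*)$, and hence allow only finitely many steps.

Let $s\to s'$ be the first step at a non-variable position of $t$. Map each fresh
variable of $t^\rho$ to the subterm of $s$ at its position. Then
$\theta t^\rho=s$, and in the outermost case $\theta$ satisfies $R(t)$. Since
$s'$ diverges, Lemma~\ref{lem:step}(2) applied to $t^\rho$ gives a child with a
witness.

\medskip\noindent\emph{Local strategies.}
Fix a run with infinitely many steps from the stage given by the witness. The
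list of this stage is not empty.

\Stp{} on $t^L$. The state is a child of \Nar{} and $t$ is assumed, so $\theta t$
terminates by $(*)$. This is a contradiction if $L$ is the entire list.
Otherwise we are at a complementary child $(\dagger)$. By (S) and (L), $\theta t$
is not a redex and the arguments named before $L$ are irreducible. So a run of
$\theta t$ reaches the diverging stage $(\theta t)^L$, again a contradiction.

\Abs{} on $t^{i\cdot L}$. If $t|_i$ is replaced by $X$, then $\theta t|_i$
terminates by $(*)$. So within our run the run of $\theta t|_i$ returns some $v$,
and the next stage $((\theta t)[v]_i)^L$ diverges. Set $\theta X=v$. If $t|_i$ is
left in place, then $\theta t|_i$ is irreducible, by (L) in the case $(\dagger)$.
The next stage is then $(\theta t)^L$. Either way the child has a witness.

\Nar{} on $t^{0\cdot L}$. If $\theta t$ is not a redex, the next stage is
$(\theta t)^L$, and $\theta$ is a witness for the complementary child by
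Lemma~\ref{lem:step}(1). Otherwise the run rewrites $\theta t$ at the top into a
diverging term $s'$. Lemma~\ref{lem:step}(2) gives a child whose formula $\theta$
satisfies and whose term $u$ has $\theta u=s'$. The case $(\dagger)$ does not
occur here, since $s'$ would be a value, irreducible by (L). So the child carries
the entire list of $s'$, and $\theta$ is a witness for it.
\end{proof}

\begin{lemma}[abstraction lemma]\label{lem:abs}
Let $S$ be innermost or outermost, and suppose that $s$ diverges and $s|_p$
terminates. In the outermost case, suppose also that no $s'$ with $s\to_S^*s'$
has a redex strictly above $p$. Then there is a $v$ such that $s|_p\Downarrow v$,
$s\to_S^*s[v]_p$, and $s[v]_p$ diverges.
\end{lemma}

\begin{proof}
Take an infinite $S$-derivation from $s$, and let $D$ be its longest initial part
with no step strictly above $p$. The steps of $D$ at or below $p$ form an
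$S$-derivation of $s|_p$. So they are finitely many, and they lead to a
terminating term $w$. Choose $v$ with $w\Downarrow v$.

Starting again from $s$, first rewrite $s|_p$ to $w$ and on to $v$, and then
replay the steps of $D$ that are parallel to $p$. All these steps are $S$-steps.
Being innermost depends only on the contracted redex. Being outermost depends
only on the subterms strictly above it. Those strictly above $p$ are not redexes,
by hypothesis, and the others are the same as in the derivation from which the
step is taken.

If $D$ is infinite, so is the replay. If $D$ is finite, it is followed by a step
strictly above $p$. Then $S$ is innermost, so $w$ is irreducible and $v=w$. The
replay therefore ends in the last term of $D$, which diverges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loc}]
The proof of Theorem~\ref{th:main} uses (L) only for the three moves marked
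$(\dagger)$ and for an argument named twice in the list of a constructor.
\end{proof}

\end{document}
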